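\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,centering,twoside,textwidth=6in]{geometry}

\DeclareMathOperator{\PSL}{PSL} \DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU} \DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr} \DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inndiag}{Inndiag} \DeclareMathOperator{\fix}{fix}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\title{On Beauville Structures for Almost Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

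\begin{document}

\begin{abstract}
We characterize the almost simple groups of Lie type which admit an unmixed
Beauville structure, provided that the rank or the index of the socle exceeds
an absolute constant. In particular, a $2$-generated almost simple classical
group admits one as soon as its dimension is large compared with the primes
dividing the order of its group of field automorphisms. For extensions of a
simple group by a field automorphism of order prime to the number of outer
diagonal automorphisms, the characterization becomes an explicit arithmetic
condition.
\end{abstract}

\maketitle

\section{Introduction}\label{sect.intro}

Let a finite group $G$ act faithfully on two compact Riemann surfaces $C_1$
and $C_2$ of genus at least two, in such a way that each $C_i\to C_i/G$ is a
covering of the sphere with three branch points. If the diagonal action is
free, then $(C_1\times C_2)/G$ is a rigid surface of general type, called a
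\emph{Beauville surface of unmixed type}~\cite{Cat00}. Bauer, Catanese and
Grunewald~\cite{BCG05,BCG06} asked which finite groups arise in this way, and
showed that they are the groups carrying the following structure.

For $x_1,\dots,x_k\in G$, let $\Sigma(x_1,\dots,x_k)$ be the set of elements
of $G$ conjugate to a power of some $x_i$.

\begin{defn}\label{defn.beau}
Two triples $(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$ in a finite group $G$ form an
\emph{unmixed Beauville structure} if
\begin{enumerate}\renewcommand{\theenumi}{\it\roman{enumi}}
\item $x_1x_2x_3=y_1y_2y_3=1$,
\item $\langle x_1,x_2\rangle=\langle y_1,y_2\rangle=G$,
\item $\Sigma(x_1,x_2,x_3)\cap\Sigma(y_1,y_2,y_3)=\{1\}$.
\end{enumerate}
A group with such a structure is a \emph{Beauville group}.
\end{defn}

Every non-abelian finite simple group other than $A_5$ is a Beauville group.
This was conjectured by Bauer, Catanese and Grunewald. After work on
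individual families~\cite{FG,FJ,GP}, it was proved up to finitely many
exceptions by Garion, Larsen and Lubotzky~\cite{GLL}, and in full by Guralnick
and Malle~\cite{GM} and by Fairbairn, Magaard and Parker~\cite{FMP}. The last
paper also settles the quasisimple groups.

Much less is known about \emph{almost simple} groups, that is, groups $G$ with
$S\le G\le\Aut(S)$ for a non-abelian simple group $S$, the \emph{socle} of
$G$. The symmetric groups were treated in~\cite{BCG06,FG}, and the groups with
sporadic socle by Fairbairn (see~\cite[\S5]{Fa}). Among the groups of Lie
type, Garion~\cite{Ga} determined all types of Beauville structures for
$\PSL_2(q)$ and $\PGL_2(q)$, and deduced that $\PGL_2(q)$ is a Beauville group
for $q\ge5$. Her proof rests on Macbeath's description~\cite{Mac} of triples
of $2\times2$ matrices by their traces.

The answer for almost simple groups cannot be as uniform as for simple groups.
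Suppose that a prime $r$ divides $|G:S|$ but not $|S|$. Then $G$ has cyclic
Sylow $r$-subgroups, consisting of field automorphisms, and a quotient of
order $r$. Every generating triple therefore contains an element of order
divisible by $r$, and {\it(iii)} fails. The purpose of this paper is to show
that, outside finitely many families, every obstruction is of this kind: it
comes from the subgroups of prime order which the cosets of $S$ force into the
sets $\Sigma$.

\subsection*{Beauville structures for almost simple groups}

\begin{defn}\label{defn.local}
Let $G$ be almost simple with socle $S$. Two triples in $G$ form a
\emph{local Beauville structure} if they satisfy condition {\it(iii)} of
Definition~\ref{defn.beau} in $G$, and their images satisfy {\it(i)} and
{\it(ii)} in $G/S$.
\end{defn}

Thus a local structure is a choice of six $S$-conjugacy classes. No equation
has to be solved in $S$, and nothing is asked about generating $S$.

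\begin{theorem}\label{thm.main}
There is an absolute constant $N$ with the following property. Let $G$ be an
almost simple group whose socle $S$ is of Lie type, and assume that the rank
of $S$ or the index $|G:S|$ is at least $N$. Then $G$ is a Beauville group if
and only if it admits a local Beauville structure.
\end{theorem}

There is no condition on the field, and any combination of diagonal, field and
graph automorphisms is allowed. The theorem does not cover the finitely many
families in which both the rank and the index are less than $N$, such as the
groups $\PGL_2(q)$ of~\cite{Ga}. We have not computed $N$.

The next two theorems make the criterion explicit. Let $s(f)$ denote one plus
the sum of the distinct prime divisors of $f$.

\begin{theorem}\label{thm.classical}
There is an absolute constant $C$ with the following property. Let $G$ be an
almost simple group whose socle $S$ is a classical group, with natural module
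of dimension $n$ over a field $K$. Let $f$ be the order of the group of
automorphisms of $K$ induced by $G$. If $n\ge C\,s(f)$, then $G$ is a
Beauville group if and only if $G/S$ is generated by two elements.
\end{theorem}

For instance, if $n\ge C$, then $\PGL_n(q)$ and $\PGU_n(q)$ are Beauville
groups for every prime power $q$, and so is $\Aut(\PSL_n(p))$ for every prime
$p$. The bound on $n$ is best possible up to the value of $C$. Indeed, let
$f\ge n+2$ be a prime and let $p$ be a prime which is a primitive root modulo
$f$. Then $f$ does not divide $|\PSL_n(p^f)|$, so the extension of this group
by its field automorphisms is not a Beauville group.

Beyond this range the answer depends on arithmetic. We write $X_\sigma$ for
the group of fixed points of a Steinberg endomorphism $\sigma$ of an algebraic
group $X$.

\begin{theorem}\label{thm.field}
Let $X$ be a simple algebraic group of adjoint type, let $\sigma$ be a
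Steinberg endomorphism of $X$, and let $f\ge2$. Assume that the rank of $X$ or
the integer $f$ is at least $N$. Let $S$ be the socle of $X_{\sigma^f}$, and
assume that $f$ is coprime to $|X_{\sigma^f}:S|$. Then the extension
$G=S\rtimes\langle\sigma\rangle$ of degree $f$ is a Beauville group if and
only if there are positive integers $f_i,f_i'$ $(i=1,2,3)$ and $u,u'$ such
that:
\begin{enumerate}\renewcommand{\theenumi}{\it\roman{enumi}}
\item $f=f_1f_2f_3=f_1'f_2'f_3'$ are factorizations into pairwise coprime
factors;
\item $uu'$ is the product of the distinct primes dividing $f$;
\item for $i=1,2,3$, the group $X_{\sigma^{f_i}}$ has an element of order
$u/\gcd(u,f_i)$, and $X_{\sigma^{f_i'}}$ has an element of order
$u'/\gcd(u',f_i')$.
\end{enumerate}
If $f$ has at most two prime divisors, these conditions hold if and only if
each of them divides $|X_\sigma|$.
\end{theorem}

\begin{example}
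Let $f\ge N$. The conditions imply that each prime $r\mid f$ divides
$|X_{\sigma^a}|$ and $|X_{\sigma^b}|$ for two coprime divisors $a,b$ of $f$.
\begin{itemize}
\item $\Aut({}^2B_2(2^f))$ is a Beauville group if and only if $f$ is a power
of $5$. Here $r$ must divide $2^4-1$, the Suzuki groups have order prime to
$3$, and $|{}^2B_2(2)|=20$.
\item $\Aut({}^2G_2(3^f))$ is a Beauville group if and only if $f=3^i7^j$.
Here $r$ is odd and divides $3(3^6-1)$, the prime $13$ divides
$|{}^2G_2(3^a)|$ only if $3\mid a$, and $|{}^2G_2(3)|=2^3\cdot3^3\cdot7$.
\item Suppose that all prime divisors of $f$ lie in $\{151,241,331\}$. All
three primes divide $|E_8(2)|$. Yet $\Aut(E_8(2^f))$ is a Beauville group if
and only if at most two of them divide $f$. Indeed, for $a\mid f$ and $q=2^a$,
elements of these orders in $E_8(q)$ have as centralizers the tori of orders
$\Phi_{15}(q)$, $\Phi_{24}(q)$ and $\Phi_{30}(q)$, so no element order is
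divisible by two of the primes.
\end{itemize}
\end{example}

In large rank, the role of Macbeath's results is played by the following
theorem, which may be of independent interest.

\begin{theorem}\label{thm.triples}
There are absolute constants $\delta>0$ and $n_0$ with the following property.
Let $G$ be an almost simple group whose socle $S$ is a classical group of
dimension $n\ge n_0$. Let $x_1,x_2,x_3\in G$ satisfy
\[
 x_1x_2x_3\in S,\qquad \langle x_1,x_2\rangle S=G,\qquad
 |C_S(x_i)|\le|S|^{\delta}\quad(i=1,2,3).
\]
Then there are $g_i\in x_i^S$ with $g_1g_2g_3=1$ and
$\langle g_1,g_2\rangle=G$.
\end{theorem}

The proof follows the probabilistic method of Liebeck and Shalev~\cite{LS04},
which was applied to Beauville structures in~\cite{GP,GLL}: one counts triples
by characters and then discards those lying in maximal subgroups. Its main
input is a character bound of Guralnick, Larsen and Tiep~\cite{GLT24}. We
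extend that bound to arbitrary automorphisms by a tensor power argument in the
spirit of their work. To arrange condition {\it(iii)} we distinguish elements
of prime order by the dimensions of their fixed spaces, as Garion and
Penegini~\cite{GP} did with fixed points of permutations. We handle field
automorphisms by Shintani descent, as Burness and Guest~\cite{BG} did in their
work on generation. Our results depend on the classification of finite simple
groups through the results on maximal subgroups that we quote.

\subsection*{Organization}
Section~\ref{sect.pre} collects the known results that we use. In
Section~\ref{sect.triples} we construct generating triples in prescribed
classes, proving Theorem~\ref{thm.triples} and a counterpart in bounded rank.
Theorems~\ref{thm.main}, \ref{thm.classical} and~\ref{thm.field} are proved in
Section~\ref{sect.beau}.

\section{Preliminaries}\label{sect.pre}

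Throughout, $S$ is a finite simple group of Lie type in characteristic $p$,
and its rank is that of the ambient algebraic group. We write $|x|$ for the
order of an element $x$. For a prime $r$, we write $x_r$ for the $r$-part of
$x$, and $a_r$ for the $r$-part of an integer $a$. Condition {\it(iii)} of
Definition~\ref{defn.beau} says that no subgroup of prime order of any
$\langle x_i\rangle$ is conjugate to a subgroup of any $\langle y_j\rangle$.

\subsection{Automorphisms}\label{sect.aut}
We refer to~\cite[\S2.5]{GLS} and~\cite[Chapter 2]{KL}. Let $\Inndiag(S)$ be
the group of inner-diagonal automorphisms. The index $|\Inndiag(S):S|$ is
bounded in terms of the rank, and $\Aut(S)/\Inndiag(S)$ embeds in the direct
product of a cyclic group and $S_3$.

If $S$ is classical, then $V$ denotes its natural module, $n$ the dimension of
$V$, and $K$ the underlying field. We put $Q=|K|$, so that $Q=q^2$ for the
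unitary groups. We shall only need large $n$. Then
$Q^{n^2/3}\le|S|\le Q^{n^2}$, and $\Aut(S)$ is the projective group of
semisimilarities of $V$, extended in the linear case by the inverse-transpose
map. Each $x\in\Aut(S)$ thus induces an automorphism of $K$, whose order we
denote by $e(x)$. Every prime divisor of $|\Out(S)|$ divides
$2[K:\F_p](Q-1)$.

\begin{lemma}\label{lem.semilinear}
Let $K$ be a finite field, and let $x$ be induced by an invertible
$\tau$-semilinear map $\hat x$ of $K^n$, where $\tau\in\Aut(K)$ has order $e$.
Then $|C_{\PGL_n(K)}(x)|\le|K|^{n^2/e}$.
\end{lemma}

\begin{proof}
For $\lambda\in K^*$, the matrices $g$ with $\hat xg\hat x^{-1}=\lambda g$ are
the fixed vectors of a $\tau$-semilinear map on a space of dimension $n^2$.
They form a space of dimension at most $n^2$ over the fixed field of $\tau$.
Now sum over $\lambda$ and divide by the number of scalars.
\end{proof}

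Applying this to $x^2$, we get for classical $S$ and every $x\in\Aut(S)$
\begin{equation}\label{eq.cent}
 |C_S(x)|\le Q^{2n^2/e(x)}\le|S|^{6/e(x)}.
\end{equation}

\begin{lemma}[Shintani descent]\label{lem.shintani}
Let $\sigma$ be a Steinberg endomorphism of a connected linear algebraic group
$X$. Form $X_{\sigma^e}\rtimes\langle\sigma\rangle$, where $\sigma$ has order
$e$, and let $\tau$ be any generator of $\langle\sigma\rangle$. Up to
conjugacy in $X$, the $e$-th powers of the elements of the coset
$X_{\sigma^e}\tau$ are precisely the elements of $X_\sigma$. The elements of
this coset whose $e$-th power is $1$ form one $X_{\sigma^e}$-class.
\end{lemma}

For $\tau=\sigma$ see~\cite[\S2]{Ka} or~\cite[\S2]{BG}. The general case
follows by raising to a power coprime to the order of the semidirect product.

\subsection{Characters}

\begin{thm}\label{thm.char}
Let $S$ be a classical group of dimension $n$.
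\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item \cite{GLT24} For every $\eps>0$ there is $\eta>0$ such that, if $n$ is
large, $g\in S$ and $|C_S(g)|\le|S|^\eta$, then $|\psi(g)|\le\psi(1)^\eps$ for
all $\psi\in\Irr(S)$.
\item \cite{FuG} The number of conjugacy classes of $S$ is $Q^{O(n)}$.
\item \cite{LS05} The sum $\sum_{1\ne\psi\in\Irr(S)}\psi(1)^{-1/2}$ tends to
$0$ as $n\to\infty$, uniformly in $Q$.
\end{enumerate}
\end{thm}

\begin{thm}\cite{Gl,LaS}\label{thm.gluck}
For every $R$ there is $c>0$ such that the following holds for all
sufficiently large $S$ of rank at most $R$. Every proper subgroup of $S$ has
index at least $|S|^c$, and $|\psi(g)|\le|S|^{-c}\psi(1)$ for all
$1\ne g\in S$ and $1\ne\psi\in\Irr(S)$.
\end{thm}

\subsection{Maximal subgroups}\label{sect.max}
Let $G$ be almost simple with socle $S$, and let $m(G)$ be the number of
conjugacy classes of maximal subgroups of $G$ not containing $S$. If $S$ has
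rank $R$ and is defined over $\F_q$, then by~\cite{GLT12}
\begin{equation}\label{eq.max}
 m(G)=O(R^6\log q).
\end{equation}

Now let $S$ be classical with $n$ large, and let $M$ be such a maximal
subgroup. By Aschbacher's theorem, the orders of the geometric
subgroups~\cite[Chapters 3 and 4]{KL} and Liebeck's bound for the remaining
ones~\cite{Li}, either $|G:M|\ge|S|^{1/3}$ or $M$ is a \emph{subspace
subgroup}. This means that $M$ is the stabilizer of one of the objects in
Table~\ref{table.sub}, where $1\le k\le n/2$ and $\dim U=k$.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
$S$ & object & section $V'$\\
\hline\hline
linear & a subspace $U$ & $V/U$\\
\hline
linear & a pair $\{U,U'\}$ with $\dim U'=n-k$, & $U'/(U\cap U')$\\
 & where $U\subseteq U'$ or $U\cap U'=0$ & \\
\hline
not linear & a totally singular or non-degenerate & $U^\perp/(U\cap U^\perp)$\\
 & subspace $U$, or a non-singular $1$-space $U$ & \\
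\hline
symplectic, $p=2$ & a quadratic form polarizing to & $V$\\
 & the given form (we put $k=1$) & \\
\hline
\end{tabular}
\medskip
\caption{Subspace subgroups}\label{table.sub}
\end{table}

In every case $|G:M|\ge Q^{kn/5}$. If $k\le n/20$, then $M$ has a chief factor
$L$ which is a simple classical group on the section $V'$, and
$\dim V'\ge n-2k$; see~\cite[\S\S4.1 and 4.8]{KL}. In particular
$|L|\ge|S|^{1/4}$. An element of $M\cap S$ which centralizes $L$ acts on $V'$
as a scalar. It therefore belongs to the $G$-invariant set
\[
 \mathcal X_k=\{g\in S:\ g\text{ is induced by a map }1+A
 \text{ with }\operatorname{rank}A\le2k\}.
\]

\section{Generating triples in almost simple groups}\label{sect.triples}

\subsection{Counting triples in cosets}
Let $x\in\Aut(S)$ and $\psi\in\Irr(S)$. If $\psi$ is $x$-invariant, it extends
to a character $\chi$ of $\langle S,x\rangle$, and we put
$b(\psi,x)=|\chi(x)|$. This does not depend on the extension. Otherwise we put
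$b(\psi,x)=0$. Since $\langle S,x\rangle/S$ is cyclic, the irreducible
characters of $\langle S,x\rangle$ which are not such extensions vanish on
$Sx$. Hence
\begin{equation}\label{eq.b}
 \sum_{\psi\in\Irr(S)}b(\psi,x)^2=|C_S(x)|,\qquad
 |\Theta(x)|\le\sum_{\psi\in\Irr(S)}\langle\Theta|_S,\psi\rangle\,b(\psi,x)
\end{equation}
for every character $\Theta$ of $\langle S,x\rangle$. We need the following
form of the formula of Frobenius.

\begin{lemma}\label{lem.frob}
Let $x_1,x_2,x_3\in\Aut(S)$ with $x_1x_2x_3\in S$, and let
$\mathcal C_i=x_i^S$. The number of triples in
$\mathcal C_1\times\mathcal C_2\times\mathcal C_3$ with product $1$ is
\[
 \frac{|\mathcal C_1||\mathcal C_2||\mathcal C_3|}{|S|}\,(1+E),
 \quad\text{where}\quad
 |E|\le\sum_{\psi\ne1}\frac{b(\psi,x_1)b(\psi,x_2)b(\psi,x_3)}{\psi(1)}.
\]
\end{lemma}

\begin{proof}
Let $A_i\in\mathbb C[\Aut(S)]$ be the average of the elements of
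$\mathcal C_i$, and let $e_\psi$ be the central idempotent of $\mathbb C[S]$
belonging to $\psi$. The element $A_i$ is central in the group algebra of
$\langle S,x_i\rangle$, and acts in an irreducible representation with
character $\chi$ as the scalar $\chi(x_i)/\chi(1)$. So $A_ie_\psi$ has norm
$b(\psi,x_i)/\psi(1)$ in the regular representation. The product $A_1A_2A_3$
is a central element $\sum\omega_\psi e_\psi$ of $\mathbb C[S]$, with
$\omega_1=1$ and $|\omega_\psi|\le\psi(1)^{-3}\prod_ib(\psi,x_i)$. Its
coefficient at the identity is $|S|^{-1}\sum\omega_\psi\psi(1)^2$, and this is
the proportion of triples with product $1$.
\end{proof}

\subsection{Character values at automorphisms}

\begin{prop}\label{prop.char}
For every $\eps>0$ there is $\eta'>0$ such that the following holds for
classical $S$ of large dimension. If $x\in\Aut(S)$ and
$|C_S(x)|\le|S|^{\eta'}$, then $b(\psi,x)\le\psi(1)^\eps$ for all
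$\psi\in\Irr(S)$.
\end{prop}

\begin{proof}
Take $\eta$ from Theorem~\ref{thm.char}(a) for the exponent $\eps/2$, and put
$\eta'=\eps\eta/16$. We may assume that $\psi\ne1$ extends to a character
$\chi$ of $\langle S,x\rangle$. If $\psi(1)^2>|S|^{\eta/2}$,
then~\eqref{eq.b} gives $b(\psi,x)\le|S|^{\eta'/2}\le\psi(1)^\eps$.

Otherwise let $m\ge1$ be maximal with $\psi(1)^{2m}\le|S|^{\eta/2}$, so that
$|S|^{\eta/2}<\psi(1)^{4m}$. By Theorem~\ref{thm.char}(b), the proportion of
$g\in S$ with $|C_S(g)|>|S|^\eta$ is at most $|S|^{-\eta/2}$. Therefore
\[
 \frac1{|S|}\sum_{g\in S}|\psi(g)|^{2m}
 \le\psi(1)^{m\eps}+\psi(1)^{2m}|S|^{-\eta/2}\le2\psi(1)^{m\eps}.
\]
The left side is the dimension of the space of $S$-fixed vectors in the
representation with character $\Theta=(\chi\bar\chi)^m$. The trace of $x$ on
that space is the average of $\Theta$ over the coset $Sx$. Since $\Theta$ is
non-negative, this average is at least $\Theta(x)/|C_S(x)|$. Thus
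\[
 |\chi(x)|^{2m}\le2|S|^{\eta'}\psi(1)^{m\eps}
 \le|S|^{2\eta'}\psi(1)^{m\eps}\le\psi(1)^{2m\eps}.\qedhere
\]
\end{proof}

From now on $\eta'$ is the constant belonging to $\eps=1/400$.

\begin{corr}\label{cor.mix}
Let $S$ be classical of large dimension. If $|C_S(x_i)|\le|S|^{\eta'}$ for
$i=1,2,3$, then $|E|\le1/2$ in Lemma~\ref{lem.frob}.
\end{corr}

\begin{proof}
Combine Proposition~\ref{prop.char} with Theorem~\ref{thm.char}(c).
\end{proof}

\begin{corr}\label{cor.fix}
There is an absolute constant $\kappa>0$ such that the following holds for
classical $S$ of large dimension and $1\le k\le\kappa n$. Let $\Omega$ be
either $\mathcal X_k$, with $G$ acting by conjugation, or the coset space of a
subspace subgroup of $G$ with parameter $k$. If $x\in G$ and
$|C_S(x)|\le|S|^{\eta'}$, then $x$ fixes at most $Q^{kn/50}$ points of
$\Omega$.
\end{corr}

\begin{proof}
Let $\hat S$ be the quasisimple matrix group covering $S$. It has
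$Q^{O(j^2)}$ orbits on $V^j\times(V^*)^j$. Indeed, by Witt's lemma an orbit of
the full isometry group is determined by the linear relations among the
entries and by the values of the forms on them, and $\hat S$ has index at most
$\max(4,Q)$ in that group.

Except in the last row of Table~\ref{table.sub}, $\Omega$ is an equivariant
image of an invariant subset of $V^{2k}\times(V^*)^{2k}$. Hence
$|\Omega|\le Q^{4kn}$, and $S$ has $Q^{O(k^2)}$ orbits on
$\Omega\times\Omega$. The same bounds hold in the last row. There two points
of $\Omega$ differ by the square of a linear form, and the orthogonal group
fixing one of them has $O(Q)$ orbits on $V^*$.

Let $\Theta$ be the permutation character of $\Omega$, and write
$\Theta|_S=\sum m_\psi\psi$. Then $\sum m_\psi\le\sum m_\psi^2=Q^{O(k^2)}$.
By~\eqref{eq.b} and Proposition~\ref{prop.char},
\[
 \Theta(x)\le Q^{O(k^2)}|\Omega|^{1/400}\le Q^{O(k^2)+kn/100}.
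\]
This gives the result when $\kappa$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.triples}}
Put $\delta=\min(\eta'/4,\ \kappa/20,\ 1/400)$, and let $\mathcal C_i=x_i^S$
and $T=|\mathcal C_1||\mathcal C_2||\mathcal C_3|/|S|$. Then
$T\ge|S|^{2-3\delta}$. By Corollary~\ref{cor.mix}, at least $T/2$ triples in
$\mathcal C_1\times\mathcal C_2\times\mathcal C_3$ have product $1$. Each of
them generates $G$ modulo $S$. So if it does not generate $G$, it lies in a
maximal subgroup $M$ with $MS=G$. We show that this happens for $o(T)$ triples
as $n\to\infty$.

Fix such an $M$, and put $P=M\cap S$ and $\Omega=G/M$. Thus
$|\Omega|=|S:P|$ is the number of conjugates of $M$.

\subsubsection*{Subgroups of large index}
The conjugates of $M$ contain at most $|\Omega||P|^2=|S|^2/|\Omega|$ of our
triples. By~\eqref{eq.max}, all subgroups with $|\Omega|\ge|S|^{4\delta}$
together contain at most $m(G)|S|^{2-4\delta}=o(T)$ of them.

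\subsubsection*{Subgroups of small index}
Suppose that $|\Omega|<|S|^{4\delta}$. By \S\ref{sect.max}, $M$ is a subspace
subgroup with $k<20\delta n\le\min(\kappa n,n/20)$. Let $L$ be its classical
chief factor, and write $g\mapsto\bar g$ for the homomorphism $M\to\Aut(L)$.
Since $M/P$ is soluble, $\bar P$ contains $L$. Let $J$ be the kernel of
$P\to\bar P$, so that $J\subseteq\mathcal X_k$.

Put $D_i=\mathcal C_i\cap M$ and $F=Q^{kn/50}$. Corollary~\ref{cor.fix} gives
\begin{equation}\label{eq.D}
 |D_i|=\frac{|\mathcal C_i|\fix(x_i,\Omega)}{|\Omega|}
 \le\frac{F|\mathcal C_i|}{|\Omega|},
 \qquad |C_J(g)|\le F\quad(g\in D_i).
\end{equation}
The orders of centralizers do not increase in quotients. So for $g\in D_i$,
\[
 |C_L(\bar g)|\le|C_{\bar P}(\bar g)|\le|C_P(g)|\le|S|^\delta\le|L|^{\eta'}.
\]
Hence Corollary~\ref{cor.mix} applies to $L$ and to any three $L$-classes in
$\bar D_1$, $\bar D_2$, $\bar D_3$ which lie in cosets with product $1$.

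Choose $g_1\in D_1$ and $g_2\in D_2$ uniformly and independently. The
distributions of $\bar g_1$ and $\bar g_2$ are invariant under conjugation by
$L$. Splitting them into $L$-classes, we see that
$(\bar g_1\bar g_2)^{-1}\in\bar D_3$ with probability at most
$2|\bar D_3|/|L|$.

Every fibre of $D_3\to\bar D_3$ is a union of $J$-classes, and by~\eqref{eq.D}
these have size at least $|J|/F$. Also
$|P|\le|J||L||\Out(L)|\le8nQ|J||L|$. It follows that
\[
 \frac{|\bar D_3|}{|L|}\le\frac{F|D_3|}{|J||L|}\le\frac{8nQF|D_3|}{|P|}.
\]
Thus $M$ contains at most $16nQF|D_1||D_2||D_3|/|P|$ of our triples.
By~\eqref{eq.D}, the $|\Omega|$ conjugates of $M$ contain at most
\[
 \frac{16nQF^4}{|\Omega|}\,T\le16nQ^{1-3kn/25}\,T
\]
of them. By~\eqref{eq.max}, the sum of these bounds over all classes of such
subgroups is $o(T)$, uniformly in $Q$. \qed

\subsection{Bounded rank}
In bounded rank, two large classes suffice.

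\begin{prop}\label{prop.bounded}
For every $R$ there is $\delta_R>0$ such that the following holds for all
sufficiently large almost simple $G$ whose socle $S$ has rank at most $R$. Let
$x_1,x_2,x_3\in G$ satisfy $x_1x_2x_3\in S$ and $\langle x_1,x_2\rangle S=G$.
If $|C_S(x_i)|\le|S|^{\delta_R}$ for $i=1,2$ and $x_3\ne1$, then there are
$g_i\in x_i^S$ with $g_1g_2g_3=1$ and $\langle g_1,g_2\rangle=G$.
\end{prop}

\begin{proof}
Take $c$ from Theorem~\ref{thm.gluck}, and put $\delta_R=c/5$. Suppose that
$\psi\ne1$ extends to a character $\chi$ of $\langle S,x_3\rangle$. By Schur's
lemma,
\[
 \frac{|\chi(x_3)|^2}{\psi(1)^2}
 =\frac1{|S|}\sum_{g\in S}\frac{\psi([x_3,g])}{\psi(1)}
 \le\frac{|C_S(x_3)|}{|S|}+|S|^{-c}\le2|S|^{-c}.
\]
So $b(\psi,x_3)\le\beta\psi(1)$ for all $\psi\ne1$, where
$\beta=2|S|^{-c/2}$. By~\eqref{eq.b} and the Cauchy--Schwarz inequality, the
error term in Lemma~\ref{lem.frob} is at most $\beta|S|^{c/5}=o(1)$. Hence
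there are at least $\frac12|S|^{1-2c/5}$ elements $g_1\in x_1^S$ with
$g_1^{-1}x_3^{-1}\in x_2^S$.

Let $M$ be a maximal subgroup with $MS=G$. By~\eqref{eq.b}, the element $x_3$
lies in at most $1+\beta|G:M|$ conjugates of $M$, and each conjugate contains
$|S|/|G:M|$ elements of $Sx_1$. So the number of $g_1\in Sx_1$ with
$\langle g_1,x_3\rangle\ne G$ is at most
\[
 m(G)\,|S|\,(|S|^{-c}+\beta)=O(|S|^{1-c/2}\log|S|).
\]
This is less than $\frac12|S|^{1-2c/5}$ when $S$ is large.
\end{proof}

\section{Beauville structures for almost simple groups}\label{sect.beau}

Let $\pi$ be the set of primes dividing $2|\Out(S)|$. If $\pi_1\supseteq\pi$,
then the $\pi_1$-part of an element $x\in\Aut(S)$ is a power of $x$ lying in
the coset $Sx$. So the elements of a local Beauville structure can always be
replaced by their $\pi$-parts.

\subsection{Elements with prescribed subgroups of prime order}
In the next lemma the sets $\Sigma$ are formed in $\Aut(S)$.

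\begin{lemma}\label{lem.flex}
There is an absolute constant $C_1$ with the following property. Let $S$ be
classical, let $x\in\Aut(S)$ and $e=e(x)$, and assume that $n\ge C_1s(e)$. Let
$y_1,y_2,y_3\in\Aut(S)$.
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item There is $x'\in Sx$ with $\Sigma(x')\cap\Sigma(y_1,y_2,y_3)=\{1\}$.
\item Suppose that $n$ is large in terms of $e$, and that each $|y_j|$ has at
most one prime divisor outside $\pi$. Then $x'$ can be chosen so that, in
addition, $|x'|$ has at most one prime divisor outside $\pi$ and
$|C_S(x')|\le|S|^\delta$, with $\delta$ as in Theorem~\ref{thm.triples}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma\in\Aut(K)$ be induced by $x$, let $K_0$ be its fixed field, and put
$q_0=|K_0|$.

\medskip\noindent
\emph{Step 1: a representative of the coset.}
Write $V=V_0\perp(W\oplus W')$, where $\dim V_0\in\{4,5\}$, and $W$ and $W'$
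are totally singular of dimension $m$, with dual bases. In the linear case we
do this for an auxiliary non-degenerate symmetric bilinear form defined over
$\F_p$, and we let the graph automorphism $\gamma$ send a linear map to the
inverse of its adjoint.

Suppose that $S$ is not linear. Lift $x$ to a $\sigma$-semisimilarity
$\hat x$ with multiplier $\mu$. After scaling $\hat x$, we may assume that
$\mu$ has $2$-power order. Let $w$ be the $\sigma$-semilinear map of
$W\oplus W'$ which fixes the basis of $W$ and multiplies the basis of $W'$ by
$\mu$. By Witt's lemma, $g\hat x$ restricts to $w$ for some isometry $g$ of
$V$. The isometry group of $V_0$ covers that of $V$ modulo $\hat S$, so we can
take $g\in\hat S$. We replace $x$ by the image of $g\hat x$.

If $S$ is linear, we replace $x$ by a representative $d\sigma$ or
$d\sigma\gamma$ of its coset. Here $\sigma$ acts on coordinates, and $d$ is a
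linear map which preserves $V_0$ and is the identity on $W\oplus W'$.

Let $H\cong\SL_m(K)$ be the group of isometries which fix $V_0$ pointwise,
preserve $W$ and $W'$, and have determinant $1$ on $W$. It embeds in $S$. In
all cases $x$ normalizes $H$ and acts on it by applying $\sigma$ to matrix
entries. So $y=x^e$ centralizes $H$.

The element $x^2$ is induced by a $\sigma^2$-semilinear map preserving $V_0$,
$W$ and $W'$. Its $e$-th power, which induces $y^2$, has the form
$A\oplus1\oplus\lambda$, where $\lambda\in K_0$ has $2$-power order. The map
$A$ commutes with a $\sigma^2$-semilinear bijection of $V_0$. So its
characteristic polynomial, of degree at most $5$, is defined over an extension
of $K_0$ of degree at most $2$. Two facts follow.
\begin{itemize}
\item The order $|y|$ divides $2p^a(q_0^{120}-1)$, where $p^a$ is the least
power of $p$ with $p^a\ge5$.
\item For odd $r$, the element $y_r$ is induced by a map of $r$-power order
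which is the identity on $W\oplus W'$.
\end{itemize}

\medskip\noindent
\emph{Step 2: a block of small dimension.}
Let $\mathcal R$ be the set of primes dividing $2e|y|$. We construct a
$K_0$-space $B$ with $\dim B\le1000\,s(e)$, and commuting $r$-elements
$1\ne u_r\in\SL(B)$ for $r\in\mathcal R$, such that
\begin{equation}\label{eq.orders}
 |u_r|\ge|y_r|\quad\text{for all }r\in\mathcal R,\qquad |u_2|>|y_2|.
\end{equation}
The space $B$ is a direct sum of the following pieces, and each $u_r$ acts
trivially outside the piece assigned to it.
\begin{itemize}
\item Two copies of $K_1=\F_{q_0^{480}}$. If $r$ divides $|K_1^*|$, then $u_r$
acts on them as $(\zeta,\zeta^{-1})$, where $\zeta$ generates the Sylow
$r$-subgroup of $K_1^*$.
\item A space of dimension $17$, on which $u_p$ is a single unipotent Jordan
block if $p\in\mathcal R$.
\item For each remaining $r\in\mathcal R$, a space of dimension $r$ on which
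$u_r$ permutes a basis cyclically. Such an $r$ is odd, divides $e$, and does
not divide $|y|$.
\end{itemize}
The inequalities~\eqref{eq.orders} follow from the bound on $|y|$ in Step 1.

\medskip\noindent
\emph{Step 3: proof of \textup{(a)}.}
For $C_1$ large we can write $K_0^m=B^4\oplus B'$, with $5+8\dim B<n/2$. For
$1\le j\le4$, let $u_{r,j}\in\SL_m(K_0)$ act as $u_r$ on the first $j$ copies
of $B$, and trivially on the other summands. Choose any function
$j\colon\mathcal R\to\{1,2,3,4\}$, and put $u=\prod_ru_{r,j(r)}$. By
Lemma~\ref{lem.shintani} there is $h\in H$ such that $x'=hx$ satisfies
\[
 (x')^e=u'y,
\]
where $u'\in H$ is conjugate to $u$ over the algebraic closure of $K$.

Every prime divisor $r$ of $|x'|$ lies in $\mathcal R$. By~\eqref{eq.orders},
the subgroup of order $r$ of $\langle x'\rangle$ is generated by
\[
 z=(u_r')^{|u_r|/r}\cdot y_r^{|u_r|/r}.
\]
The second factor is trivial if $r=2$, and is supported on $V_0$ if $r$ is odd.
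So $z$ is induced by a linear map of order $r$ whose fixed space has
codimension $\nu_0+j(r)\nu_1<n/2$. Here $\nu_0\ge0$ and $\nu_1>0$ depend on
$r$ but not on the function $j$.

This number is the codimension of the largest eigenspace of any lift of any
generator of $\langle z\rangle$. It is therefore an invariant of the
$\Aut(S)$-class of $\langle z\rangle$, and the four possible values of $j(r)$
give four different classes. At most three classes of subgroups of order $r$
occur in $\Sigma(y_1,y_2,y_3)$. Choosing each $j(r)$ so as to avoid them, we
obtain (a).

\medskip\noindent
\emph{Step 4: proof of \textup{(b)}.}
Let $m'=\dim B'$, so that $n-2m'$ is bounded in terms of $e$. For
$m'-3\le k\le m'$, choose by Zsigmondy's theorem a primitive prime divisor
$\ell_k$ of $p^{k[K_0:\F_p]}-1$. These four primes are distinct. For $n$ large
they exceed $2[K:\F_p]$ and divide neither $Q-1$ nor $q_0^{120}-1$, so they lie
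outside $\pi\cup\mathcal R$. One of them, say $\ell=\ell_k$, divides none of
the orders $|y_j|$.

Let $t\in\SL(B')$ have order $\ell$, acting irreducibly on a subspace of
dimension $k$ and trivially on a complement. Repeat Step 3 with $ut$ in place
of $u$, and then replace $x'$ by its $(\pi\cup\{\ell\})$-part. The conclusion
of (a) still holds. The element $x'_\ell$ has a lift for which the eigenvalue
$1$ has multiplicity $n-2k$, and all other eigenvalues have multiplicity at
most $2$. Its centralizer in $\End(V)$ has dimension at most $2n+(n-2k)^2$.
Hence, for $n$ large,
\[
 |C_S(x')|\le|C_S(x'_\ell)|\le Q^{3n}\le|S|^\delta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

\subsubsection*{The condition is necessary}
Every Beauville structure is a local Beauville structure.

\subsubsection*{The condition is sufficient}
Let $(x_1,x_2,x_3)$, $(y_1,y_2,y_3)$ be a local Beauville structure. We may
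assume that it consists of $\pi$-elements. The set $\Sigma(x_1,x_2,x_3)$
depends only on the conjugacy classes of the $x_i$. So it is enough to modify
the local structure in such a way that Theorem~\ref{thm.triples} or
Proposition~\ref{prop.bounded} applies to both triples.

Suppose first that the rank is large, so that $S$ is classical and $n$ is
large. Put $e_0=6/\delta$. By~\eqref{eq.cent}, every element $x$ with
$e(x)>e_0$ satisfies $|C_S(x)|\le|S|^\delta$. Go through the six elements one
at a time. Whenever an element $x$ has $e(x)\le e_0$, replace it by the element
$x'$ given by Lemma~\ref{lem.flex}(b), applied to the three current elements of
the other triple. At each stage we have a local Beauville structure in which
every order has at most one prime divisor outside $\pi$, so the lemma remains
applicable. At the end all six centralizers in $S$ have order at most
$|S|^\delta$, and Theorem~\ref{thm.triples} applies. This proves the theorem
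when the rank exceeds some absolute constant $R$.

Now suppose that the rank is at most $R$ and that $|G:S|$ is large. Let $a(x)$
be the order of $x\in G$ modulo $\Inndiag(S)$. The group $G/(G\cap\Inndiag(S))$
is large by \S\ref{sect.aut}, and it is generated by the images of any two of
the $x_i$. If two of the numbers $a(x_i)$ are at most $a$, then its order is at
most $6a^2$. Hence at least two of the $a(x_i)$ are large. After a cyclic
permutation, we may assume that these are $a(x_1)$ and $a(x_2)$.

The adjoint representation embeds $S$ in $\PGL_D(K')$, where $D$ is bounded in
terms of $R$ and $|K'|\le|S|$. For $x\in G$, the element $x^6$ is a product of
an inner-diagonal and a field automorphism. It is induced by a semilinear map
whose field automorphism has order at least $a(x)/6$. By
Lemma~\ref{lem.semilinear},
\[
 |C_S(x_i)|\le|S|^{6D^2/a(x_i)}\le|S|^{\delta_R}\qquad(i=1,2).
\]
The same argument applies to the second triple.

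It remains to ensure that $x_3\ne1$ and $y_3\ne1$. The group $S$ is defined
over a field of order $p^j$, with $j$ large. Its order is divisible by a
primitive prime divisor of $p^j-1$, and by one of $p^{2j}-1$ (of $p^{4j}-1$ for
the Suzuki groups). These two primes exceed $j$, so they lie outside $\pi$. If
$x_3=1$, replace it by an element of $S$ whose order is the first prime. If
$y_3=1$, use the second prime in the same way. We still have a local Beauville
structure, and Proposition~\ref{prop.bounded} applies to both triples. \qed

\subsection{Proof of Theorem~\ref{thm.classical}}

\subsubsection*{The condition is necessary}
A Beauville group is generated by two elements, and so are its quotients.

\subsubsection*{The condition is sufficient}
Choose $y_1,y_2,y_3\in G$ whose images generate $G/S$ and have product $1$.
Each $e(y_i)$ divides $f$, so $s(e(y_i))\le s(f)$. If $C\ge C_1$, then
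Lemma~\ref{lem.flex}(a) gives elements $x_i\in Sy_i$ with
$\Sigma(x_i)\cap\Sigma(y_1,y_2,y_3)=\{1\}$. The two triples form a local
Beauville structure. For $C$ large the rank of $S$ is at least $N$, and
Theorem~\ref{thm.main} applies. \qed

\subsection{Proof of Theorem~\ref{thm.field}}
Put $I=X_{\sigma^f}$ and $d=|I:S|$. The group $G/S$ is cyclic of order $f$. We
begin with two consequences of Shintani descent.

\begin{lemma}\label{lem.field}
In the situation of Theorem~\ref{thm.field}, the following hold.
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item For each prime $r\mid f$, the subgroups of $G$ of order $r$ which do not
lie in $S$ are conjugate.
\item Let a coset of $S$ have order $e$ in $G/S$, and let every prime divisor
of $v$ divide $f$. The coset contains an element $x$ with $|x^e|=v$ if and only
if $X_{\sigma^{f/e}}$ has an element of order $v$.
\end{enumerate}
\end{lemma}

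\begin{proof}
(a) Put $\tau=\sigma^{f/r}$. Such a subgroup is generated by an element of
$S\tau$, which by Lemma~\ref{lem.shintani} equals $\tau^g$ for some $g\in I$.
Then $\tau$ fixes the coset $gS$. Let $Y$ be a $\sigma$-stable maximal torus of
$X$. The abelian group $Y_{\sigma^f}$ maps onto $I/S$, and so does its Hall
subgroup for the primes dividing $d$. As $r\nmid d$, the $\tau$-fixed points of
this Hall subgroup map onto those of $I/S$. Hence $g\in C_I(\tau)S$, and
$\tau^g$ is $S$-conjugate to $\tau$.

(b) Lemma~\ref{lem.shintani} proves the statement for the corresponding coset
of $I$ in $I\rtimes\langle\sigma\rangle$. An element $x$ of that coset with
$|x^e|=v$ has order prime to $d$. By the Schur--Zassenhaus theorem, its image
in $(I/S)\rtimes\langle\sigma\rangle$ is conjugate under $I/S$ to an element of
$\langle\sigma\rangle$. So an $I$-conjugate of $x$ lies in the given coset
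of $S$.
\end{proof}

If $x\in G$ has order $e$ modulo $S$ and $r\mid e$, then the subgroup of order
$r$ of $\langle x\rangle$ lies in $S$ exactly when $r$ divides $|x^e|$.

\subsubsection*{The conditions are necessary}
Let $(x_1,x_2,x_3)$, $(y_1,y_2,y_3)$ be a Beauville structure. Let $u$ be the
product of the primes $r\mid f$ for which $\Sigma(x_1,x_2,x_3)$ has no element
of order $r$ outside $S$. Let $u'$ be the product of the other primes dividing
$f$. By Lemma~\ref{lem.field}(a), if $r\mid u'$, then $\Sigma(y_1,y_2,y_3)$ has
no element of order $r$ outside $S$.

Let $e_i$ be the order of $x_i$ modulo $S$. For each prime $r\mid f$, at least
two of the $e_i$ are divisible by the $r$-part of $f$. Assign this $r$-part to
the remaining index. This gives a factorization $f=f_1f_2f_3$ into pairwise
coprime factors such that $f/f_i$ divides $e_i$. Every prime dividing
$u/\gcd(u,f_i)$ divides $e_i$, and hence divides $|x_i^{e_i}|$ by the
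definition of $u$. By Lemma~\ref{lem.shintani}, the group $X_{\sigma^{f/e_i}}$
has an element of order $u/\gcd(u,f_i)$. This group lies in
$X_{\sigma^{f_i}}$, because $f/e_i$ divides $f_i$. The second triple yields the
$f_i'$ in the same way.

\subsubsection*{The conditions are sufficient}
Identify $G/S$ with
$\mathbb Z/f_1\times\mathbb Z/f_2\times\mathbb Z/f_3$. The elements
$(0,1,-1)$, $(-1,0,1)$ and $(1,-1,0)$ generate this group, have sum zero, and
have orders $f/f_1$, $f/f_2$ and $f/f_3$. By Lemma~\ref{lem.field}(b), they
lift to elements $x_i\in G$ with
\[
 |x_i^{f/f_i}|=u/\gcd(u,f_i).
\]
Every element of prime order $r$ in $\Sigma(x_1,x_2,x_3)$ has $r\mid f$. It
lies in $S$ if $r\mid u$, and outside $S$ if $r\mid u'$. Construct
$(y_1,y_2,y_3)$ in the same way from the $f_i'$ and $u'$. For this triple the
roles of $u$ and $u'$ are exchanged. The two triples therefore form a local
Beauville structure, and $G$ is a Beauville group by Theorem~\ref{thm.main}.

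\medskip
Finally, suppose that $f$ has at most two prime divisors. Then some $f_i$ and
some $f_j'$ equal $1$, so the conditions force $u$ and $u'$ to divide
$|X_\sigma|$. Conversely, suppose that each prime divisor of $f$ divides
$|X_\sigma|$. Take each of $u$ and $u'$ to be a prime or $1$, and use the
factorization $f=1\cdot1\cdot f$ twice. The conditions then hold by Cauchy's
theorem. \qed

\end{document}
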